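# Fano manifolds of coindex three in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Tanaka's classification of Fano threefolds in characteristic $p>0$ to all dimensions. We classify the smooth projective $n$-folds with $-K_X\sim(n-2)H$ and $H$ ample that have a smooth threefold section. Such a section always exists if $n=3$ or $H$ is very ample. For every $p$, including $2$ and $3$, the answer is Mukai's list from characteristic zero. Consequently these varieties lift to the Witt vectors and satisfy Kodaira vanishing.

## 1. Introduction

We work over an algebraically closed field $k$ of characteristic $p>0$. A *Mukai pair* $(X,H)$ is a smooth projective variety $X$ of dimension $n\ge3$ with an ample divisor $H$ such that $-K_X\sim(n-2)H$. Write $H^n=2g-2$. Following Mukai, we consider the condition

**(ES)** some $n-3$ members of $|H|$ intersect in a smooth threefold $Y$.

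Then $Y$ is a Fano threefold with $-K_Y=H|_Y$. For $n=3$ the condition is empty, and Mukai pairs are just Fano threefolds. If $H$ is very ample, (ES) holds by Bertini's theorem.

**Previous results.** In characteristic $p$, the case $n=3$ is the main theorem of Tanaka [T4], which builds on [T1, T2, AT]. It has since been sharpened in three ways.

- Kawakami and Tanaka proved liftability and vanishing theorems [KwT].
- Kanemitsu and Tanaka established Mukai's models of prime Fano threefolds [KnT], using [T6].
- Tanaka showed that there are exactly 105 irreducible families [T5].

For $n\ge4$ the classification was, to our knowledge, available only in characteristic zero. There Mukai announced it under the hypothesis (ES) [Mu1]. See Wiśniewski [Wi] for fourfolds with $\rho\ge2$, and Bayer–Kuznetsov–Macrì [BKM] for complete proofs of the prime models. Mella later showed that (ES) always holds in characteristic zero [Mel].

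We remove the restriction $n=3$ in characteristic $p$. Let $Q\subset\mathbb P^4$ be the smooth quadric, $V_d$ a del Pezzo threefold of degree $d$, and $W\subset\mathbb P^2\times\mathbb P^2$ the smooth divisor of bidegree $(1,1)$.

**Theorem A.** *Let $(X,H)$ be a Mukai pair of dimension $n\ge4$ satisfying (ES). Then it is one of the following. Conversely, every entry occurs, with (ES), in every characteristic.*

**(A)** $\operatorname{Pic}X=\mathbb ZH$, and $X$ is as follows.

| $g$ | $X$ | $n$ |
|---|---|---|
| 2 | sextic in $\mathbb P(1^{n+1},3)$ | any |
| 3 | complete intersection $(2,4)$ in $\mathbb P(1^{n+2},2)$ | any |
| 4 | complete intersection $(2,3)$ in $\mathbb P^{n+2}$ | any |
| 5 | complete intersection $(2,2,2)$ in $\mathbb P^{n+3}$ | any |
| 6 | $\operatorname{Cone}(\operatorname{Gr}(2,5))\cap\mathbb P^{n+4}\cap(\text{quadric})\subset\mathbb P^{10}$ | $\le6$ |
| 7 | linear section of $\Sigma_7=\operatorname{OGr}_+(5,10)\subset\mathbb P^{15}$ | $\le10$ |
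| 8 | linear section of $\Sigma_8=\operatorname{Gr}(2,6)\subset\mathbb P^{14}$ | $\le8$ |
| 9 | linear section of $\Sigma_9=\operatorname{LGr}(3,6)\subset\mathbb P^{13}$ | $\le6$ |
| 10 | linear section of the adjoint $G_2$-variety $\Sigma_{10}\subset\mathbb P^{13}$ | $\le5$ |

**(B)** $X$ is a quadric fourfold or $\mathbb P^5$, and $H=\mathcal O(2)$.

**(C)** $X=\mathbb P^1\times Z$, where $Z$ is one of $V_1,\dots,V_5$, $W$, $(\mathbb P^1)^3$, $V_7$, $\mathbb P^3$.

**(D)** $\rho(X)=2$, and $X$ is as follows. The first column is the Mori–Mukai number of $Y$.

| $Y$ | $X$ | $n$ |
|---|---|---|
| 2-6 | double cover $w^2+aw+b=0$ of $\mathbb P^2\times\mathbb P^2$, with $a,b$ of bidegrees $(1,1),(2,2)$ | 4 |
| 2-9 | divisor of bidegree $(1,2)$ in $\mathbb P^2\times\mathbb P^3$ | 4 |
| 2-12 | complete intersection of $6-n$ divisors of bidegree $(1,1)$ in $\mathbb P^3\times\mathbb P^3$ | 4, 5, 6 |
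| 2-13 | $\mathbb P^2\times Q$, or a divisor of bidegree $(1,1)$ in it | 5, 4 |
| 2-16 | preimage of a quadric in $\operatorname{Bl}_{\mathbb P^2}\mathbb P^5$ | 4 |
| 2-17 | the full flag variety $\Phi$ of $\operatorname{Sp}_4$ | 4 |
| 2-19 | $\operatorname{Bl}_{\mathbb P^1}\mathbb P^5$, or a divisor of class $-K/3$ in it | 5, 4 |
| 2-23 | $\mathbb P_Q(\mathcal O\oplus\mathcal O(1))$ | 4 |
| 2-28 | $\mathbb P_{\mathbb P^3}(\mathcal O\oplus\mathcal O(2))$ | 4 |

**Corollary B.** *Mukai pairs satisfying (ES) lift to the Witt vectors of $k$ and satisfy Kodaira vanishing. They form the following numbers of irreducible deformation families.*

| $n$ | 3 (known) | 4 | 5 | 6 | 7, 8 | 9, 10 | $\ge11$ |
|---|---|---|---|---|---|---|---|
| families | 105 | 28 | 13 | 9 | 6 | 5 | 4 |

By contrast, Kodaira vanishing fails for some smooth Fano fourfolds [WW]. We do not prove the analogue of Mella's theorem. Thus for $n\ge4$ and $H$ not very ample, (ES) remains a hypothesis, as it was in [Mu1].

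**Method.** On $X$ we have neither Kodaira vanishing nor a contraction theorem at the outset, so we transfer information from $Y$.

For $g\ge7$ we use graded deformations of the cone over $Y$. This idea comes from Wahl [Wa], Ciliberto–Lopez–Miranda [CLM] and Ciliberto–Dedieu–Sernesi [CDS]. We control the deformations by the single Hodge number $h^1(Y,\Omega_Y^2)$.

For $\rho\ge2$ we extend linear systems from $Y$, in the spirit of Sommese [So]. We then use rational curves and the log-concavity of intersection numbers.

## 2. Results used

In this section $Y$ is any smooth Fano threefold over $k$. It is *prime* if $\operatorname{Pic}Y=\mathbb ZK_Y$.

**(F1)** [KwT, Theorems A, B, D; T1]. The threefold $Y$ lifts to the Witt vectors, has the same Hodge numbers as its lift, and satisfies Kodaira vanishing. In particular, nef divisors have no higher cohomology. Linear and numerical equivalence of divisors agree. If $Y$ is prime of genus $7,8,9,10,12$, then $h^1(\Omega^2_Y)=7,5,3,2,0$ respectively, as in characteristic zero.

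**(F2)** [T4, §7.1; T1; Meg]. If $K_Y$ is divisible by $2$, then $Y$ is one of the nine threefolds $Z$ in (C). Here $V_2$ is a quartic in $\mathbb P(1^4,2)$, and $V_4$ is an intersection of two quadrics in $\mathbb P^5$.

A prime $Y$ has genus $2\le g\le10$ or $g=12$. For $g\le5$, its anticanonical ring is that of the complete intersection in (A) with $n=3$. For $g\ge5$, this ring is generated in degree one with quadratic relations. Indeed, [T1] shows that $Y$ is an intersection of quadrics, so Petri's theorem [SD] applies to a smooth curve section.

**(F3)** [KnT, Theorem 1.2]. A prime $Y$ of genus $6\le g\le10$ is a dimensionally transverse intersection as in (A), with $n=3$.

**(F4)** [Ko1; T4, §2.3]. An extremal contraction of $Y$ is one of the following:

- a fibration over $\mathbb P^1$;
- a conic bundle, of type $C_1$ (length $1$) or $C_2$ (length $2$);
- the blowup of a smooth curve in a smooth projective threefold (type $E_1$);
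- the contraction of a divisor $D$ to a point.

In the last case $(D,-K_Y|_D,D|_D)$ is $(\mathbb P^2,\mathcal O(2),\mathcal O(-1))$ in type $E_2$, $(\text{quadric},\mathcal O(1),\mathcal O(-1))$ in types $E_3,E_4$, and $(\mathbb P^2,\mathcal O(1),\mathcal O(-2))$ in type $E_5$. Line bundles of degree zero on the ray descend to the target. In type $E_1$, the target is Fano if the centre is not rational.

**(F5)** [T4, §§2.4, 4.2, 4.4, 7]. Suppose that $\rho(Y)\ge2$, that $Y$ has no morphism onto $\mathbb P^1$, and that $Y$ has no ray of type $E_2$. Then one of the following holds.

* $\rho(Y)=2$. Let $f_i:Y\to Z_i$ be the two contractions, $\mu_i$ their lengths, and $L_i$ the pullback of the ample generator of $\operatorname{Pic}Z_i$. Then $L_1,L_2$ is a basis of $\operatorname{Pic}Y$, and $-K_Y=\mu_2L_1+\mu_1L_2$. Either some $f_i$ has type $C_2$, or $Y$ belongs to one of the sixteen families tabulated in §6.2.
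* $\rho(Y)=3$, and $Y$ is 3-9, 3-13, 3-16, 3-20, 3-23 or 3-29. There is a conic bundle $\varphi:Y\to\mathbb P^2$, obtained by blowing up a $\mathbb P^1$-bundle along a smooth curve that maps isomorphically to a plane curve $\Gamma$. In the last five cases $\deg\Gamma\le2$ and $-K_Y-\varphi^*\mathcal O(1)$ is nef. In case 3-9, the rays not contracted by $\varphi$ have type $E_5$, and their exceptional planes are sections of $\varphi$.

We also use the following standard facts, all valid in any characteristic.

- Kempf vanishing holds on flag varieties, and their homogeneous coordinate rings are Cohen–Macaulay [BK].
- *Hodge index theorem* [SGA6, XIII]. On a projective variety of dimension $j\ge2$ with $H$ ample, $DH^{j-1}=D^2H^{j-2}=0$ implies $D\equiv0$.
- *Khovanskii–Teissier inequalities.* If $L_1,L_2$ are nef, the numbers $m_i=L_1^{j-i}L_2^i$ satisfy

$$m_i\ge0,\qquad m_i^2\ge m_{i-1}m_{i+1}.\tag{1}$$

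## 3. Passing from $Y$ to $X$

In §§3–6, $(X,H)$ is as in Theorem A. Let $s_1,\dots,s_{n-3}\in H^0(X,H)$ cut out $Y$, and put $X_j=\{s_1=\dots=s_{n-j}=0\}$. Thus $X_3=Y$ and $X_n=X$.

**Lemma 3.1.**

(a) *$X_j$ is a normal local complete intersection variety, smooth along $Y$. Moreover $H^i(X_j,tH)=0$ for $0<i<j$ and all $t$.*

(b) *Restriction $\operatorname{Pic}X_j\to\operatorname{Pic}Y$ is an isomorphism. We identify these groups.*

(c) *If $H^1(Y,L-tH)=0$ for all $t\ge1$, then $H^0(X_j,L)\to H^0(X_{j-1},L)$ is surjective for $j\ge4$. It is bijective if also $H^0(Y,L-tH)=0$ for all $t\ge1$.*

*Proof.* Since $H$ is ample and $\dim Y=3$, the scheme $X_j$ has pure dimension $j$. So it is a local complete intersection, smooth along $Y$. Its singular locus misses $Y$ and therefore has codimension at least $4$. Hence $X_j$ is normal. It is connected, being an iterated ample divisor.

Suppose that $i<j$ and $H^i(X_{j-1},M-tH)=0$ for all $t\ge1$. Then
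$$H^i(X_j,M-(t+1)H)\to H^i(X_j,M-tH)$$
is surjective for $t\ge1$. These groups vanish for $t\gg0$, as $X_j$ is Cohen–Macaulay, so they vanish for all $t\ge1$. By induction on $j$, this proves (c), and with (F1) it proves the case $i=1$ of (a).

For $2\le i<j$, induction shows that $H^i(X_j,(t-1)H)\to H^i(X_j,tH)$ is injective. Serre vanishing completes (a).

Part (b) follows from the Grothendieck–Lefschetz theorem [SGA2, XII.3.6]. Its hypotheses hold because $H^1$ and $H^2$ of $\mathcal O_{X_{j-1}}(-tH)$ vanish, and because complete intersection local rings of dimension at least $4$ are parafactorial [SGA2, XI.3.13]. ∎

**Lemma 3.2.** *Let $D\subset Y$ be an effective divisor with $H^1(D,mH)=0$ for all $m\ge0$. Then every section of $\mathcal O_Y(D)$ extends to $X_j$. If $D$ is prime, it extends to a prime Cartier divisor $\tilde D\subset X_j$.*

*Proof.* For $t\ge1$, adjunction gives
$$0\to\mathcal O_Y(-tH)\to\mathcal O_Y(D-tH)\to\omega_D(-(t-1)H)\to0 .$$
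By (F1) and duality on $D$, we get $H^1(Y,D-tH)=0$. Now apply Lemma 3.1(c).

Suppose $D$ is prime. Each component of $\tilde D$ meets $Y$ in dimension at least $2$, so it contains $D$. But $\tilde D$ is regular at the generic point of $D$, since $\tilde D\cap Y=D$. Hence $\tilde D$ is prime. ∎

The hypothesis of the lemma holds for Hirzebruch surfaces and for exceptional divisors of types $E_2$–$E_5$.

**Lemma 3.3.** *Suppose an extremal contraction of $Y$ maps a divisor $D$ to a point, and let $\ell\subset D$ be a curve. Then every divisor $N$ satisfies*
$$N|_{\tilde D}\equiv\frac{N\cdot\ell}{H\cdot\ell}\,H|_{\tilde D}.$$
*Moreover, the type is not $E_2$.*

*Proof.* The difference $N'$ of the two sides is numerically trivial on $D$. So $N'H^{j-2}\tilde D=N'^2H^{j-3}\tilde D=0$, and the Hodge index theorem applies. In type $E_2$ we would get $\tilde D^4=-\frac18H^3\tilde D=-\frac12$ on $X_4$, which is not an integer. ∎

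**Lemma 3.4.** *Suppose that $|L|$ has finite base locus on $X_j$, so that $L$ is nef. Let $Z$ be the closure of the image of the associated map.*

(a) *If $L^j=0$, then $|L|$ is free.*

(b) *If $\dim Z=j-1$, then $\deg Z$ divides $L^j$.*

(c) *If $\dim Z=j$, then $L^j\ge\deg Z$. Equality implies that $|L|$ is free and the map is birational.*

*Proof.* Let $\mu$ be the blowup of the base ideal. Write $\mu^*L=M+G$, where $M$ is free and $\mu$-ample, and $G$ lies over finitely many points. Since $\mu^*L\cdot G=0$,
$$L^j=\mu^*L\cdot M^{j-1}=M^j+G\cdot M^{j-1}.$$
The last term is positive unless $G=0$, which gives (a) and (c). In case (b), the middle expression is $\deg Z$ times the degree of $\mu^*L$ on a general fibre. ∎

## 4. Picard number one

Let $\operatorname{Pic}X=\mathbb ZH_0$ and $H=rH_0$ with $r>0$. Put
$$R=\bigoplus_m H^0(X,mH_0),\qquad B=\bigoplus_m H^0(Y,mH_0).$$
By (F1) and Lemma 3.1(c), the $s_a$ form a regular sequence in $R$, and $R/\mathfrak s=B$ for $\mathfrak s=(s_1,\dots,s_{n-3})$.

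By graded Nakayama, $R$ is generated by the $s_a$ and by lifts of generators of $B$. Its relations are generated by lifts of generating relations of $B$ (compare [Mo]). With (F2), this settles the case $r=1$, $g\le5$.

### 4.1. The case $r\ge2$

By Mori's theorem, $X$ contains a curve with $-K_X\cdot C\le n+1$. Hence $r(n-2)\le n+1$, so $r=2$ and $n\le5$. Then $Y=V_d$ with $d=2^{n-3}H_0^n\le5$, so $d\in\{2,4\}$.

In both cases $R$ has generators $x_i$ of degree $1$ and further generators of degree $2$. The $x_i$ have no common zero on $X$, since such a point would be a base point of $|mH_0|$ for all odd $m$.

If $d=2$, then $n=4$ and $X$ is a quartic in $\mathbb P(1^4,2,2)$. It meets the line $\{x=0\}$, a contradiction.

If $d=4$, then
$$R=k[x_0,\dots,x_5,s]/\big(f_1(x)+l_1(s),\,f_2(x)+l_2(s)\big),$$
with $f_i$ quadratic and $l_i$ linear. The $l_i$ have no common nonzero root, so all the $s_a$ can be eliminated. This gives (B).

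From now on $r=1$. We write $\partial_v$ for the derivative in the direction of a vector $v$.

### 4.2. Genus six

Let $\dim V=5$, let $S$ be the ring of polynomial functions on $\Lambda^2V$, and let $J\subset S$ be the ideal of $G=\operatorname{Gr}(2,V)$. It is generated by five Pfaffians. Put $A=S/J$.

By (F3), $B$ is the quotient of $A[x_0]$ by a regular sequence. Since $Y$ is smooth, it misses the vertex of the cone.

**Lemma 4.1.** *$\operatorname{Hom}_S(J,B)$ vanishes in degree $-2$. In degree $-1$ it consists of the $\partial_v$ with $v\in\Lambda^2V$.*

*Proof.* Let $\mathcal U,\mathcal Q$ be the tautological subbundle and quotient bundle on $G$. Identify $J_2$ with $V$. The quadric of $w\in V$ is singular at $[U]$ exactly when $w\in U$. So the normal bundle of $G$ is $\mathcal Q^\vee(2)$.

We claim that $\mathcal Q^\vee(t)$ has no intermediate cohomology.

- For $t\ge1$ it equals $\Lambda^2\mathcal Q(t-1)$, and Kempf vanishing applies.
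- For $t\le-5$, use Serre duality and Kempf vanishing.
- For $-4\le t\le0$, use the sequence $0\to\mathcal Q^\vee\to V^\vee\otimes\mathcal O\to\mathcal U^\vee\to0$.

In the last range, $H^\bullet(\mathcal U^\vee)=V^\vee$, while $\mathcal O(t)$ and $\mathcal U^\vee(t)$ are acyclic for $-4\le t\le-1$. For $\mathcal U^\vee(t)$ with $t\ge-3$, acyclicity follows from the $\mathbb P^3$-bundle $\operatorname{Fl}(1,2;V)\to\mathbb P^4$. The case $t=-4$ is Serre dual to $t=-2$.

Thus $N=\operatorname{Hom}_S(J,A)=\bigoplus_tH^0(\mathcal Q^\vee(t+2))$ is a maximal Cohen–Macaulay $A$-module. We have $N_t=0$ for $t\le-2$. The space $N_{-1}=H^0(\Lambda^2\mathcal Q)$ has dimension $10$, and $v\mapsto\partial_v$ is injective, so $N_{-1}$ consists of the $\partial_v$.

The map $N\otimes_AB\to\operatorname{Hom}_S(J,B)$ is an isomorphism away from the vertex of $\operatorname{Spec}B$. Its source has depth $4$ and its target has positive depth. Hence it is an isomorphism. ∎

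Lift $S\to B$ to a graded homomorphism $\psi:S\to R$. By the lemma, the induced map $J\to\mathfrak s/\mathfrak s^2=\bigoplus Bs_a$ has the form $\sum s_a\partial_{v_a}$. Replace $\psi(x)$ by $\psi(x)-\sum x(v_a)s_a$ for $x\in S_1$. Then $\psi(J)\subset\mathfrak s^2$.

The lemma also shows that $J\to\mathfrak s^2/\mathfrak s^3$ is zero. Since $J$ is generated in degree $2$, we get $\psi(J)=0$.

So $X\subset\mathbb P^{n+4}$ is cut out by one quadric and by the pullbacks of the five Pfaffians under a linear map $R_1^\vee\to\Lambda^2V$. If the kernel of this map had dimension at least $2$, then $X$ would contain a point at which all five Pfaffians are singular. This is impossible, as $X$ is smooth of codimension $4$. Hence the map lifts to an embedding $R_1^\vee\subset k\oplus\Lambda^2V$, and $X$ is as in (A).

### 4.3. Genus at least seven

Write $B=P/I$ with $P=k[x_0,\dots,x_{g+1}]$. By (F2), $I$ is generated by $I_2$. Put
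$$T=\operatorname{Hom}_P(I,B)_{-1}\big/\{\partial_v: v\in k^{g+2}\}.$$
The Euler and normal bundle sequences embed $T$ in $H^1(T_Y(-H))=H^1(\Omega^2_Y)$. By (F1),

$$\dim T\le c:=7,5,3,2,0\quad\text{for } g=7,8,9,10,12.\tag{2}$$

For $g\le10$ we have $c=\dim\Sigma_g-3$.

**Lemma 4.2.** $\operatorname{Hom}_P(I,B)_{-2}=0$.

*Proof.* Suppose $\lambda\ne0$ lies in this space. It restricts to a nonzero linear form on $I_2$. Choose $q\in I_2$ with $\lambda(q)=1$.

First let $g\ge8$. Let $K\subset k^{g+2}$ be the space of $v$ with $\partial_v\in B_1\lambda$. For such $v$ we have $\partial_v=(\partial_vq)\lambda$.

Let $y\ne0$ be a point of the affine cone over $Y$. The subspace $\{v\in K:(\partial_vq)(y)=0\}$ lies in the tangent space of the cone at $y$. This tangent space has dimension $4$ and contains $y$. So $\dim K\le5$, and we may choose $y\notin K$. This choice gives $\dim K\le4$.

The image of $B_1\lambda$ in $T$ therefore has dimension at least $g-2>c$. This contradicts (2).

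Now let $g=7$. The quadrics containing $\Sigma_7$ form the vector representation $k^{10}$, and they identify $\mathcal N_{\Sigma_7}(-2)$ with the tautological subbundle $\mathcal U\subset\mathcal O^{10}$ (see [Mu2]). Indeed, the fibre at $[U]$ is a $5$-dimensional subspace stable under the stabiliser of $U$, so it is $U$.

By (F3), $\lambda$ gives a nonzero section of $\mathcal U|_Y$. This is a vector $w\neq0$ lying in every $U\in Y$. But $\{U\in\Sigma_7:w\in U\}$ is a six-dimensional quadric spanning a $\mathbb P^7$, whereas $Y$ spans a $\mathbb P^8$. ∎

An *extension* of $B$ is a graded quotient $R'$ of $P[s_1,\dots,s_e]$, with $\deg s_a=1$, such that the $s_a$ form a regular sequence on $R'$ and $R'/\mathfrak s=B$. Its ideal is generated by uniquely determined lifts
$$f+\sum_as_a\phi_a(f)+\gamma(f),\qquad f\in I_2,\quad\phi_a(f)\in P_1,\quad\gamma(f)\in k[s]_2 .$$
The map $I\to\mathfrak s/\mathfrak s^2$ shows that $\phi_a\in\operatorname{Hom}_P(I,B)_{-1}$. The classes of the $\phi_a$ define a linear map $\kappa_{R'}:k^e\to T$.

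An extension is free over $k[s]$. It can therefore be pulled back along any linear map $u:k^{e'}\to k^e$. This replaces $\kappa_{R'}$ by $\kappa_{R'}\circ u$.

**Lemma 4.3.** *Two extensions with the same $\kappa$ are isomorphic.*

*Proof.* The substitution $x\mapsto x+\sum s_av_a$ adds $\partial_{v_a}$ to $\phi_a$. So we may assume that both extensions have the same $\phi_a$. Let $\gamma,\gamma'$ be their quadratic terms.

Let $f_i$ be a basis of $I_2$, and let $\sum r_if_i=0$ be a syzygy. Write $\sum_ir_i\phi_a(f_i)=\sum_ir_{ai}f_i$ in $P$. Substituting the defining equations twice gives
$$\sum_ir_i\gamma(f_i)=\sum_{a,b,i}s_as_b\,r_{ai}\phi_b(f_i)\qquad\text{in }\mathfrak s^2/\mathfrak s^3=B\otimes k[s]_2 .$$
The same identity holds for $\gamma'$, with the same right side. So each coefficient of $\gamma-\gamma'$ defines an element of $\operatorname{Hom}_P(I,B)_{-2}=0$. ∎

Let $g\le10$. By (F3), the Cohen–Macaulay coordinate ring $R_\Sigma$ of $\Sigma_g$ is an extension of $B$ with $c$ parameters. We claim that $\kappa_{R_\Sigma}$ is injective.

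Otherwise, pull back along a line in its kernel. By Lemma 4.3, the projective cone over $Y$ is then cut out in $\Sigma_g$ by $c-1$ linear forms. Since $\Sigma_g$ is smooth, the cone is a complete intersection at its vertex. So $Y$ is a complete intersection of $g-2$ quadrics. This is impossible, since $2^{g-2}\ne2g-2$.

By (2), $\kappa_{R_\Sigma}$ is therefore bijective. For $g=12$ we have $T=0$, and the same conclusion holds with $R_\Sigma:=B$.

By Lemma 4.3, $R$ is the pullback of $R_\Sigma$ along some $u:k^{n-3}\to k^c$. If $u$ had a kernel, $X$ would be a cone of degree greater than $1$, hence singular. So $u$ is injective. Thus $g\le10$ and $X$ is a linear section of $\Sigma_g$. This completes the case $\rho=1$.

## 5. Threefold sections fibred over $\mathbb P^1$

**Proposition 5.1.** *If $Y$ has a morphism onto $\mathbb P^1$, then $X$ is as in (C).*

*Proof.* By Stein factorisation, we may take $\pi:Y\to\mathbb P^1$ with $\pi_*\mathcal O_Y=\mathcal O_{\mathbb P^1}$. Let $F$ be a fibre. By (F1) and the sequence
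$$0\to\mathcal O_Y(mH)\to\mathcal O_Y(mH+F)\to\mathcal O_F(mH)\to0,$$
Lemma 3.2 applies to $F$. So the pencil extends to $X$. A nonempty base locus would have dimension at least $n-2$ and would meet $Y$. Hence $\pi$ extends to a morphism $\pi:X\to\mathbb P^1$.

**Step 1: a covering family.** By Mori's cone theorem, $X$ has an extremal ray $\mathcal R$ with $F\cdot\mathcal R>0$. Choose a rational curve $C$ in $\mathcal R$ of minimal degree.

By minimality and extremality, the deformations of $C$ do not break. By [Ko2, II.1–II.2], they give a $\mathbb P^1$-bundle $q:\mathcal C\to\mathcal M$ over a normal projective variety, with an evaluation map $e:\mathcal C\to X$. The variety $\mathcal M$ maps finitely to the Chow variety, and
$$\dim\mathcal M\ge(n-2)H\cdot C+n-3.$$

We claim that $e$ is finite. Otherwise, base change to the normalisation of a contracted curve. This gives a ruled surface, with a section contracted by $e$, whose image in $X$ is a surface. Compare degrees on this section and on a fibre: they show that $e^*F$ is numerically a positive multiple of $e^*H$ on the ruled surface. This contradicts $F^2=0$.

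Thus $\dim\mathcal C\le n$. It follows that $n=4$, $H\cdot C=1$, $\dim\mathcal M=3$, and $e$ is surjective. If $D\cdot C=0$, then $e^*D$ comes from the threefold $\mathcal M$. Hence

$$D_1D_2D_3D_4=0\quad\text{whenever all } D_i\cdot C=0.\tag{3}$$

Put $a=F\cdot C$.

**Step 2: $Y$ contains a curve of the family.** We have $\mathcal C=\mathbb P(\mathcal E)$ for $\mathcal E=q_*e^*\mathcal O(H)$. The tautological class $\xi=e^*H$ is ample.

Suppose the section of $\mathcal E$ defined by $s_1$ vanishes nowhere. Then $c_2(\mathcal E)=0$, so $\xi^2=c_1\xi$ with $c_1=c_1(\mathcal E)$. Write $e^*F=a\xi-N$ with $N$ pulled back from $\mathcal M$. Then
$$0=(e^*F)^2=(a^2c_1-2aN)\xi+N^2 .$$
The projective bundle formula for rational Chow groups gives $N=ac_1/2$ and $c_1^2=0$. So $\xi^4=c_1^3=0$, a contradiction.

**Step 3: the contraction of $Y$.** By Step 2 and Lemma 3.1(b), $\mathcal R$ is an extremal ray of $Y$. Let $f:Y\to Z$ be its contraction. Its fibres are finite over $\mathbb P^1$, so they have dimension at most $1$.

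Put $F'=F/a$ and $A=H-F'$. Then $A\cdot C=0$, so $A^4=0$ by (3). Therefore

$$(A|_Y)^3=A^3F'=H^3F'>0.\tag{4}$$

Since $A|_Y$ comes from $Z$, the map $f$ is birational, hence of type $E_1$. Let $E$ be its exceptional divisor.

The class $\Theta=A-F'-E$ on $Y$ has degree zero on $C$, so it comes from $Z$. Let $D_1,D_2\in\operatorname{Pic}Z$. Then $ED_1D_2=0$ on $Y$, and by (3),
$$(\Theta D_1D_2)_Y=(A-F')(A+F')D_1D_2=A^2D_1D_2=0 .$$
The Hodge index theorem on $Z$ gives $\Theta\equiv0$. Equivalently, $K_Y+E\equiv-2F/a$.

It follows that $K_E^2=0$, so the centre of $f$ is an elliptic curve. Hence
$$\chi(K_Y+E)=\chi(K_Y)+\chi(K_E)=-1.$$
On the other hand, the Riemann–Roch polynomial of $tF$ is $1+t$. So $-1=1-2/a$, and $a=1$.

Thus $A$ is integral, $E\sim A-F$, and $-K_Z=2A$. By (F4), $Z$ is Fano. By (F2), it is one of the threefolds in (C).

**Step 4: extending $f$.** Let $\tilde F\supset F$ be the corresponding fibre of $X\to\mathbb P^1$. Since $mA-F\sim(m-1)A+E$ and $Rf_*\mathcal O(E)=\mathcal O_Z$, we have
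$$H^i(Y,mA-F)=H^i(Z,(m-1)A).$$
So (F1) gives, for all $m\in\mathbb Z$,
$$h^0(F,mH)=h^0(Z,mA)-h^0(Z,(m-1)A).$$
Also $h^0(\tilde F,mH)-h^0(\tilde F,(m-1)H)\le h^0(F,mH)$. Summing from $m\ll0$ yields

$$h^0(\tilde F,mH)\le h^0(Z,mA).\tag{5}$$

We prove by induction on $m\ge0$ that $H^1(X,mA)=0$ and that $H^0(X,mA)\to H^0(Y,mA)$ is bijective. The case $m=0$ is Lemma 3.1.

Assume the statement for $m$. We have $H^0(X,mA-F)=0$, since this class is negative on a covering family of curves. So $H^0(X,mA)\to H^0(\tilde F,mH)$ is injective, and by (5) it is bijective. Hence $H^1(X,mA-F)=0$ as well. Since $(m+1)A-H=mA-F$ and $H^1(Y,(m+1)A)=0$, the statement follows for $m+1$.

For $m\gg0$, the system $|mA|$ therefore has no base point on $Y$. Every point of $X$ lies on a curve of the family, and this curve meets $Y$ and has $A$-degree zero. So $|mA|$ is free. Its image contains $Z$ and has dimension $3$, since $A^4=0$. Hence the image is $Z$.

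The resulting morphism $X\to\mathbb P^1\times Z$ is finite, because $H=F+A$. It has degree $1$ by (4), so it is an isomorphism. ∎

## 6. The remaining cases

Assume that $\rho(Y)\ge2$ and that $Y$ has no morphism onto $\mathbb P^1$. By Lemma 3.3, (F5) applies.

**Lemma 6.1.** *Let $f:Y\to Z$ be a conic bundle over $\mathbb P^2$, or the blowup of a smooth curve in $\mathbb P^3$, $Q$, $V_3$, $V_4$ or $V_5$. Put $L=f^*\mathcal O_Z(1)$, and suppose $H-L$ is nef. Then $H^0(X_j,L)\cong H^0(Y,L)$ for all $j$. In particular, $L$ is nef on $X_4$.*

*Proof.* For $t\ge2$ the class $tH-L$ is ample, so $H^1(Y,L-tH)=0$. The group $H^1(Y,L-H)$ is dual to $H^2(Y,-L)=H^2(Z,\mathcal O(-1))=0$. Also $H^0(Y,L-tH)=0$ for $t\ge1$, since $tH-L$ is nef and nonzero. Now apply Lemma 3.1(c). The base locus of $|L|$ on $X_4$ misses $Y$, so it is finite. ∎

We also use the following observation.

$(\ast)$ A linear form on $N^1(X_4)$ that is nonnegative on ample classes and vanishes at $H$ is zero.

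In particular, if $f$ in Lemma 6.1 is a conic bundle, then $L^3\equiv0$ on $X_4$.

### 6.1. Picard number three is impossible

Put $L=\varphi^*\mathcal O(1)$, as in (F5). The class $H-L$ is nef. In case 3-9 this holds because it is nonnegative on each extremal ray. So $L$ is nef on $X_4$ and $L^3\equiv0$.

In case 3-9, let $D$ be one of the exceptional planes. Lemma 3.3 gives $L^3\tilde D=H^3\tilde D=1$, a contradiction.

In the other five cases, the exceptional divisor $D$ over $\Gamma$ is a Hirzebruch surface. It extends to $\tilde D\subset X_4$ by Lemma 3.2. Since $L^2H\tilde D=(L|_D)^2=0$, observation $(\ast)$ gives $L^2\tilde D\equiv0$.

The $\mathbb P^1$-bundle provides a Cartier divisor $N$ of degree $1$ on a general fibre of $\varphi$. As $\rho=3$, we can write $N=\frac12H+xD+yL$ with $x,y\in\mathbb Q$. On $X_4$ we get
$$L^2N^2=\tfrac14L^2H^2=\tfrac12,$$
which is not an integer.

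### 6.2. Picard number two: intersection numbers

Suppose $f_1$ has type $C_2$. Then $H=\mu_2L_1+2L_2$, and $L_1^3\equiv0$ on $X_4$. This gives $2=L_1^2H^2=4L_1^2L_2^2$, which is impossible.

So both rays have length $1$, and $H=L_1+L_2$. Put $m^{(j)}_i=L_1^{j-i}L_2^i$, computed on $X_j$. Then

$$m^{(j)}_i+m^{(j)}_{i+1}=m^{(j-1)}_i.\tag{6}$$

In the table below, $\bullet$ means that $f_2$ contracts a divisor to a point.

| $Y$ | $Z_1,Z_2$ | $m^{(3)}$ | $m^{(4)}$ | $m^{(5)}$ | $m^{(6)}$ |
|---|---|---|---|---|---|
| 2-6 | $\mathbb P^2,\mathbb P^2$ | 0,2,2,0 | 0,0,2,0,0 | 0,0,0,2,−2,… ✗ | |
| 2-8 | $\mathbb P^2,\bullet$ | 0,2,2,2 | 0,0,2,0,2 ✗ | | |
| 2-9 | $\mathbb P^2,\mathbb P^3$ | 0,2,3,1 | 0,0,2,1,0 | 0,0,0,2,−1,… ✗ | |
| 2-11 | $\mathbb P^2,V_3$ | 0,2,3,3 | 0,0,2,1,2 ✗ | | |
| 2-12 | $\mathbb P^3,\mathbb P^3$ | 1,3,3,1 | 0,1,2,1,0 | 0,0,1,1,0,0 | 0,0,0,1,0,0,0 |
| 2-13 | $\mathbb P^2,Q$ | 0,2,4,2 | 0,0,2,2,0 | 0,0,0,2,0,0 | 0,0,0,0,2,−2,… ✗ |
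| 2-15 | $\mathbb P^3,\bullet$ | 1,3,3,3 | 0,1,2,1,2 ✗ | | |
| 2-16 | $\mathbb P^2,V_4$ | 0,2,4,4 | 0,0,2,2,2 | 0,0,0,2,0,2 ✗ | |
| 2-17 | $\mathbb P^3,Q$ | 1,3,4,2 | 0,1,2,2,0 | 0,0,1,1,1,−1 ✗ | |
| 2-19 | $\mathbb P^3,V_4$ | 1,3,4,4 | 0,1,2,2,2 | 0,0,1,1,1,1 | 0,0,0,1,0,1,0 ✗ |
| 2-20 | $\mathbb P^2,V_5$ | 0,2,5,5 | 0,0,2,3,2 † | | |
| 2-21 | $Q,Q$ | 2,4,4,2 | 0,2,2,2,0 † | | |
| 2-22 | $\mathbb P^3,V_5$ | 1,3,5,5 | 0,1,2,3,2 † | | |
| 2-23 | $Q,\bullet$ | 2,4,4,4 | 0,2,2,2,2 | 0,0,2,0,2,0 ✗ | |
| 2-26 | $Q,V_5$ | 2,4,5,5 | 0,2,2,3,2 ✗ | | |
| 2-28 | $\mathbb P^3,\bullet$ | 1,3,6,12 | 0,1,2,4,8 | 0,0,1,1,3,5 ✗ | |

The column $m^{(3)}$ is computed from the data in [T4, §7.2], using $(-K_Y)^3$ and the following formulas.

- For a conic bundle with discriminant $\Delta$, we have $(L^3,L^2H,LH^2)=(0,2,12-\deg\Delta)$.
- For the blowup of a curve of degree $b$ in a threefold of index $r$ and degree $\delta$, these numbers are $(\delta,r\delta,r^2\delta-b)$.

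We justify the other columns by induction on $j\ge4$. Assume that $|L_1|$ is free on $X_{j-1}$, and that $|L_2|$ is too, except in the cases $\bullet$. By Lemma 6.1, these systems have finite base loci on $X_j$, so they are nef.

In a case $\bullet$, the contracted divisor is $D\sim\alpha L_2-\beta L_1$ with $\alpha,\beta>0$. On $X_j$ we have $\alpha L_2\sim\tilde D+\beta L_1$, and $L_2|_{\tilde D}\equiv0$ by Lemma 3.3. So $L_2$ is nef in these cases too.

Therefore (1) holds on $X_j$, and it forces $m^{(j)}_0=0$. This is clear when $m_0^{(j-1)}=0$. Otherwise $j=4$, and the alternatives begin with $(1,0,3)$, $(1,1,3)$ or $(2,0,4)$, each of which violates (1). Now (6) determines the sequence.

The entries marked ✗ violate (1), so the corresponding $X_j$ does not exist. The same holds for 2-12 with $j=7$, where the sequence begins $0,0,0,0,1,-1$.

In the cases †, $f_2$ is the blowup of a rational curve. Its exceptional divisor is $E\sim(r-1)L_2-L_1$, where $r$ is the index of $Z_2$. It extends to $X_4$ by Lemma 3.2. But then
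$$L_2^3\tilde E=(r-1)m^{(4)}_4-m^{(4)}_3<0,$$
which is impossible.

To continue the induction, we check freeness in the surviving cases. Lemma 3.4(a) applies except to $L_2$ in cases 2-16 and 2-19, where $h^0(L_2)=6$.

- For $j=4$ we have $L_2^4=2$. The image contains $V_4$, and it differs from $V_4$ by Lemma 3.4(b). So it is a nondegenerate fourfold in $\mathbb P^5$. By Lemma 3.4(c), $|L_2|$ is free and birational onto a quadric.
- For 2-19 and $j=5$ we have $L_2^5=1$. The same argument shows that $|L_2|$ is free and birational onto $\mathbb P^5$.

The surviving pairs $(Y,n)$ are exactly those in (D).

### 6.3. Identifying $X$

Write $m_i=m_i^{(n)}$, and keep the names $f_i$ for the morphisms on $X$ given by $|L_i|$. When $Z_i=Q$, the image is still $Q$, because $L_i^4H^{n-4}=0$. Outside the cases $\bullet$, the morphism $\nu=(f_1,f_2)$ is finite, since $H=L_1+L_2$.

We use the following conductor argument. Suppose $\nu:X\to X'$ is finite and birational, $X'$ is Gorenstein, and $\nu^*\omega_{X'}\cong\omega_X$. Then the conductor divisor is zero, so $\nu$ is an isomorphism.

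**Case 2-6.** The morphism $\nu:X\to\mathbb P^2\times\mathbb P^2$ is finite and flat of degree $m_2=2$. The canonical bundle formula gives $\nu_*\mathcal O_X/\mathcal O\cong\mathcal O(-1,-1)$. This extension splits, as $H^1(\mathcal O(1,1))=0$. So $X$ has an equation $w^2+aw+b=0$ as stated.

**Cases 2-9, 2-12 and 2-13.** If $n=\dim(Z_1\times Z_2)$, the table shows that $\nu$ has degree $1$. So it is an isomorphism.

If $n=\dim(Z_1\times Z_2)-1$, then $\nu_*[X]$ has bidegree $(1,2)$ in case 2-9 and $(1,1)$ otherwise. These classes are primitive, so $\nu$ is birational onto its image. By adjunction, the conductor argument applies.

There remains 2-12 with $n=4$. Here $\nu$ is birational onto its image, since $m_1=1$. We have $h^0(X,H)=h^0(Y,H)+1=14$, so the image lies in two independent divisors of bidegree $(1,1)$. These are irreducible, since the image dominates both factors. Their intersection is thus a Cohen–Macaulay fourfold of degree $20=H^4$. It therefore equals the image, and the conductor argument applies.

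**Cases 2-16 and 2-19.** On $Y$, the map $f_2$ blows up a conic or a line respectively. Its exceptional divisor $E\sim L_2-L_1$ extends to $X$ by Lemma 3.2.

Multiplication by the equation of $\tilde E$ embeds $H^0(L_1)$ in $H^0(L_2)$. The resulting linear forms cut out a plane or a line $\Lambda\subset\mathbb P^5$. Thus $\nu$ maps $X$ into $M=\operatorname{Bl}_\Lambda\mathbb P^5$. It is birational onto its image, because $f_2$ is. For $n=5$ it is an isomorphism.

Let $n=4$. On $M$, the number $L_1^iL_2^{5-i}$ is $1$ for $i\le\dim Z_1$ and $0$ otherwise. So the image has class $2L_2$ in case 2-16 and $L_1+L_2$ in case 2-19. Since $-K_M$ is $2L_1+4L_2$ and $3L_1+3L_2$ respectively, the conductor argument applies.

**Case 2-17.** In every characteristic, $Q$ is the variety of isotropic $2$-planes in a symplectic $4$-space. Over any field containing $k$, a line on $Q$ consists of the planes $U$ with $z\subset U\subset z^\perp$, for a unique point $z\in\mathbb P^3$. So the universal line is $\Phi\subset\mathbb P^3\times Q$. It is the bundle of lines in $\mathcal O(-1)\otimes(z^\perp/z)$, whose determinant is $\mathcal O(-2)$.

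Let $X'=\nu(X)\subset\mathbb P^3\times Q$. Since $m_1=1$, the map $X\to X'$ is birational, and the generic fibre of $X'\to\mathbb P^3$ is a line on $Q$. This gives a rational map $\sigma:\mathbb P^3\dashrightarrow\mathbb P^3$. Over its domain of definition, $X'$ is the pullback of $\Phi$.

Pushing $L_2^2$ forward to $\mathbb P^3$ gives $\deg\sigma^*\mathcal O(2)=m_2=2$. So $\sigma$ is given by linear forms.

Suppose these forms have a common zero $z_0$. Then $\sigma$ is constant along lines through $z_0$. Since $X'$ is closed and dominates $Q$, it contains $\{z_0\}\times Q$. So $f_1$ has a fibre of dimension $3$, which meets $Y$ in dimension at least $2$. This is impossible, as $f_1|_Y$ has type $E_1$.

Thus $\sigma$ is an automorphism, and $X\cong X'\cong\Phi$.

**Cases 2-23 and 2-28.** The divisor $D$ contracted by $f_2$ is a quadric surface or a plane respectively. It has $D|_D=\mathcal O(-\beta)$ with $\beta=1$ or $2$.

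By Lemma 3.3, $L_1\equiv H$ on $\tilde D$. So $\tilde D\to Z_1$ is finite of degree $(H|_D)^2/\deg Z_1=1$. Hence $\tilde D$ is a section of $f_1$, with normal bundle $\mathcal O(-\beta)$.

The section $\tilde D$ is $f_1$-ample, since modulo $L_1$ it is a positive multiple of $H$. So all fibres of $f_1$ have dimension $1$, and $f_1$ is flat. The fibres are Cohen–Macaulay of $H$-degree $m_0^{(3)}/\deg Z_1=1$, hence integral. Their dualising sheaves have degree $-2$, so they are isomorphic to $\mathbb P^1$.

Therefore $X=\mathbb P(f_{1*}\mathcal O(\tilde D))$. The sequence
$$0\to\mathcal O\to f_{1*}\mathcal O(\tilde D)\to\mathcal O(-\beta)\to0$$
splits on $Z_1$, so $X$ is as in (D).

This proves the classification in Theorem A.

## 7. Existence and proof of Corollary B

**Existence.** In every entry, adjunction gives $-K_X=(n-2)H$ for the natural polarisation.

For $g=2,3$ in (A), the ambient space has one singular point, and the equations are sections of very ample line bundles. By Bertini's theorem, a general member is smooth, and so is its section by $n-3$ coordinates of weight one.

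For $\mathbb P^1\times V_1$ and $\mathbb P^1\times V_2$, take Fano threefolds of numbers 2-1 and 2-3, which exist by [T5]. They are blowups of $V_d$ along the base curve of a pencil in $|-K_{V_d}/2|$. Hence they are smooth members of $|H|$ on $\mathbb P^1\times V_d$.

In all other entries $H$ is very ample, and Bertini's theorem gives smooth members satisfying (ES). For 2-6, view $X$ as a quadric section of the cone over the Segre variety $\mathbb P^2\times\mathbb P^2$. This completes the proof of Theorem A. ∎

**Lifting.** Entry (C) lifts by (F1). Every other $X$ is a complete intersection, possibly of codimension zero, in a projective variety with a standard flat model over $\mathbb Z$. Lifting the equations to the Witt vectors gives a flat projective lift of $(X,H)$. It is smooth because its special fibre is.

**Vanishing.** We must show that $H^i(X,-A)=0$ for $A$ ample and $i<n$. For (A) this is Lemma 3.1(a), and for (B) it is classical. For (C) it follows from (F1) and the Künneth formula.

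In (D), restriction to $Y$ shows that $A=aL_1+bL_2$ with $a,b\ge1$. For 2-6, use $\nu_*\mathcal O_X=\mathcal O\oplus\mathcal O(-1,-1)$.

In the other cases, $X$ is a complete intersection of nef divisors in a smooth toric or homogeneous variety on which $aL_1+bL_2$ is ample. For 2-23 this variety is $\mathbb P_{\mathbb P^4}(\mathcal O\oplus\mathcal O(1))$. Kodaira vanishing holds on the ambient variety, and the Koszul complex transfers it to $X$.

**Families.** Fix $n\ge4$. The members of each entry are parametrised by an irreducible variety. In (A), (B) and (D) this is a point or an open subset of a space of equations. In (C) it is provided by [T5].

Since $H^1(X,H)=0$, sections of $H$ extend locally in any family. So (ES) is an open condition, and $Y$ deforms with $X$. For fixed $(X,H)$, the possible choices of $Y$ form an irreducible family.

The Mori–Mukai number is constant in connected families of Fano threefolds, including those of mixed characteristic [T5, §3.3]. Hence the number of $Y$ is a deformation invariant of Mukai pairs satisfying (ES). By lifting, it takes on each entry the same value as in characteristic zero.

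These values are pairwise distinct. They are the prime threefolds of genus $g$ for (A), $V_4$ for (B), and the numbers displayed for (D). For (C), in the order listed, they are 2-1, 2-3, 2-5, 2-10, 2-14, 3-7, 4-1, 3-11 and 2-25. Counting the entries proves Corollary B. ∎
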